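\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tree}{\mathcal T}
\newcommand{\tO}{\widetilde O}
\newcommand{\tY}{\widetilde Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{An $m+n^{1.461}$ algorithm for counting spanning trees by partial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

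\begin{abstract}
We give a randomized algorithm that approximates the weighted number of spanning trees of a graph with $n$ vertices and $m$ edges within a factor $1\pm\eps$ in time
$\tO(m+\min\{n^{1.461}\eps^{-0.922},(mn/\eps)^{2/3}\})$.
The best previous bound was $\tO(m+n^{3/2}\eps^{-1})$, due to Li and Yang, who asked whether the exponent $3/2$ is optimal. Our result shows that it is not, at any density. On sparse graphs the running time is $\tO(n^{4/3}\eps^{-2/3})$, without fast matrix multiplication. The algorithm does not use determinant sparsifiers. It estimates the trace of $(I+L)^{-1}$ from partial potentials, which solve local linear systems that omit some edges and still leave a nonnegative residual.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive weights, and let
\[
 \Tree(G)=\sum_{T\text{ spanning tree}}\ \prod_{e\in T}w_e .
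\]
By the matrix-tree theorem, $\Tree(G)$ is a minor of the Laplacian, so it can be computed exactly in matrix multiplication time. Faster algorithms exist when a factor $1\pm\eps$ is allowed. The first one, by Durfee, Peebles, Peng and Rao \cite{DPPR}, takes $\tO(n^2\eps^{-2})$ time.\footnote{Throughout, $\tO$ hides factors polylogarithmic in $n$ and $1/\eps$.} It recursively replaces Schur complements by determinant sparsifiers, which have about $n^{3/2}$ edges.

Later work mostly sped up the resistance estimates that these sparsifiers need. Chu, Gao, Peng, Sachdeva, Sawlani and Wang \cite{CGPSSW} reached $m^{1+o(1)}+n^{15/8+o(1)}\eps^{-7/4}$. Li and Sachdeva \cite{LS} reached $\tO(m+n^{3/2}\eps^{-1})$ on expanders, and Li and Yang \cite{LY} recently obtained this bound on general graphs with polynomially bounded weights. The algorithm of Liu, Peng and Yang \cite{LPY} deletes uncorrelated edges instead and takes $\tO(m^{3/2}\eps^{-1})$ time. All of these bounds are at least $n^{3/2}$, even for graphs of bounded degree. Li and Yang left open whether this is inherent in the problem. We show that it is not.

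\subsection{Main result}

Call $\beta\in[0,1/2]$ \emph{admissible} if a $p\times p$ matrix can be multiplied by a $p\times\lceil p^{1+\beta}\rceil$ matrix in $O(p^{3-\beta})$ arithmetic operations.

\begin{theorem}\label{thm:main}
Fix an admissible $\beta$. Given a connected graph $G$ with arbitrary positive weights and $0<\eps\le1/2$, a randomized algorithm returns a number in $[(1-\eps)\Tree(G),(1+\eps)\Tree(G)]$ with probability at least $2/3$, in time
\[
 \tO\Bigl(m+\min\Bigl\{n\,(n/\eps^2)^{2/(4+\beta)},\ (mn/\eps)^{2/3}\Bigr\}\Bigr).
\]
The value $\beta=0.34$ is admissible, and then the first term of the minimum is at most $n^{1.461}\eps^{-0.922}$. The second term does not use fast matrix multiplication.
\end{theorem}

The value $\beta=0$ is trivially admissible and recovers the bound of \cite{LY}. Any $\beta>0$ improves the exponents of both $n$ and $1/\eps$. To check $\beta=0.34$, write $\omega(\kappa)$ for the exponent of multiplying $p\times p$ by $p\times p^\kappa$ matrices. This function is convex \cite{LR}, and $\omega(1)\le2.371339$ and $\omega(1.5)\le2.794633$ by \cite{ADVXXZ}. Hence $\omega(1.34)<2.6592<3-0.34$. Following the recent bound $\omega\le9/4$ \cite{OAI}, a preprint of Uzna\'nski \cite{Uzn} gives $\omega(\kappa)\le1+\kappa+1/(4\kappa)$ for $\kappa\ge1$. With it, $\beta=0.411$ is admissible and the first term becomes $n^{1.454}\eps^{-0.907}$.

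We now describe the two ingredients of the proof.

\subsection{Computing the partial potentials}

Let $L$ be the Laplacian of $G$, and put
\[
 M=I+L,\qquad Y=M^{-1},\qquad y_v=Ye_v .
\]
A quadrature formula reduces $\log\Tree(G)$ to the traces of $O(\log^2n)$ matrices of the form $Y$. The advantage of $Y$ is that it is doubly stochastic, so every row and column has at most $1/\theta$ entries above $\theta$. One can therefore approximate $y_v$ by solving a linear system on $O(1/\theta)$ vertices. But this system may have $\theta^{-2}$ nonzero entries, and that cost leads to $n^{3/2}$ again. We allow it to omit edges.

\begin{definition}
Let $v\in S_v\subseteq V$, and let $E_v$ be a set of edges with both ends in $S_v$, called \emph{captured}. Let $A$ and $A_v$ be the weighted adjacency matrices of $E$ and $E_v$, and put $M_v=M+A-A_v$. The \emph{partial potential} of $v$ and its \emph{residual} are
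\[
 z_v=M_v^{-1}e_v,\qquad q_v=e_v-Mz_v=(A-A_v)z_v .
\]
\end{definition}

The vector $z_v$ is supported on $S_v$, and $z_v,q_v\ge0$ for every choice of $E_v$. The residual records where a random walk from $v$ first crosses an uncaptured edge. The next definition says which edges may be left uncaptured.

\begin{definition}\label{def:sketch}
For $0<\theta\le1$, a \emph{$\theta$-sketch} is a data structure with the following properties for every $v\in V$.
\begin{enumerate}[label=(S\arabic*)]
\item It stores $S_v$ and a partial potential $z_v$, with $|S_v|=O(1/\theta)$.
\item The \emph{defect} of $v$ satisfies
\[
 \sum_{\substack{\{u,x\}\in E\setminus E_v\\ y_v(u)\ge y_v(x)>\theta}}w_{ux}\,y_v(u)\,y_v(x)^2=\tO(\theta^2).
\]
\item In $\tO(1)$ time it draws at most one ordered pair. The pair $(u,x)$ with $\{u,x\}\in E\setminus E_v$ is drawn with probability $w_{ux}z_v(u)/\Gamma$, for a known $1\le\Gamma=\tO(1)$. It reports $x$, and also $u$ if $x\in S_v$.
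\end{enumerate}
\end{definition}

In the next two theorems, the weights, $\theta$ and $k$ lie between $n^{-O(1)}$ and $n^{O(1)}$.

\begin{theorem}\label{thm:sketch}
With high probability, a $\theta$-sketch can be built
\begin{enumerate}[label=(\roman*)]
\item in time $\tO(m/\theta)$, and
\item in time $\tO(m+nk)$, where $k$ is defined by $k^{1+\beta/2}=\theta^{-2}$ and $\beta$ is admissible.
\end{enumerate}
\end{theorem}

For (ii), we capture only edges that lie in dense pieces of the graph. Many sources share each piece, so we can process them together by matrix multiplication. The edges that remain have small defect.

\subsection{Estimating the trace}

The second ingredient turns a sketch into an estimate of $\Tr Y$.

\begin{theorem}\label{thm:trace}
Given a $\theta$-sketch and an integer $k\ge1/\theta$, one can estimate $\Tr Y$ to additive error $\tO(\theta\sqrt{n/k})$, with probability at least $0.9$, in time $\tO(m+nk)$.
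\end{theorem}

The main task is to estimate the residual energies $q_v^TYq_v$. We count collisions between short random walks in an approximate Cholesky factorization of $M$. The factorization is sampled with the residuals in view, so that one Gaussian test vector suffices to correct its error.

\subsection{Further remarks}

The closest earlier work is \cite{LY}. From it we take the plan of combining sparse local potentials with separate estimates of a cross term and a residual energy, and of locating supports with the spanning tree sampler of \cite{ALV}. Combining a local solution with samples of its residual is familiar from PageRank estimation \cite{ACL,LBG}, and random forests were used to estimate $\Tr Y$ in \cite{BTGAA}. Our factorization follows \cite{KLPSS,DPPR}, with different sampling probabilities. Removing dense clusters to speed up sparse matrix products appears in \cite{GHKSS}, and the division of work between enumeration and matrix multiplication is in the style of \cite{AYZ}.

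We do not reach nearly linear time, and we have no lower bound that excludes it. The following reduction suggests why fast matrix multiplication appears in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:triangles}
Suppose that $\Tree(G)$ can be approximated with $\eps=1/2$ in time $\tO(m+n^\gamma)$ for some $\gamma<3/2$. Then the number of triangles in an $N$-vertex graph can be estimated to additive error $O(N^{3/2})$ in time $N^{3-\Omega(1)}$.
\end{proposition}

Sampling triples takes order $N^3$ time at this accuracy, and we know of no truly subcubic method that avoids fast matrix multiplication.

\section{Preliminaries}

We count operations on real numbers at unit cost. Parallel edges are merged and loops are discarded. Except in the proof of Theorem~\ref{thm:main} and in Section~\ref{sec:missing}, all weights lie between $n^{-O(1)}$ and $n^{O(1)}$. High probability means $1-n^{-C}$ for any fixed $C$. A run that exceeds its time bound is aborted.

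We write $\preceq$ for the semidefinite order, $\le$ for the entrywise order, and $N[S]$ for a principal submatrix. For a subgraph $H$, $\deg_H$ is the weighted degree and $\vol_H(S)=\sum_{u\in S}\deg_H(u)$. Let $G_0$ be $G$ with a new \emph{ground} vertex $g$, joined to every vertex by an edge of weight $1$. The \emph{grounded Laplacian} of a graph containing $g$ is its Laplacian without the row and column of $g$; for $G_0$ it is $M$. For an edge $e=\{u,x\}$ put $b_e=e_u-e_x$, with $e_g=0$. An SDDM matrix is a positive definite grounded Laplacian. Its inverse is entrywise nonnegative.

We use the following known results.

\begin{lemma}[Solvers and sparsifiers \cite{ST,SS}]\label{lem:solver}
With high probability, each of the following takes time nearly linear in the number of edges: solving an SDDM system to accuracy $n^{-C}$; approximating the effective resistances of all edges within a factor $2$; and finding a Laplacian $\widetilde L$ with $\tO(n)$ edges and $L/2\preceq\widetilde L\preceq2L$.
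\end{lemma}

Errors of size $n^{-C}$, for large $C$, change our estimates and sampling distributions negligibly. We therefore argue as if linear systems were solved exactly.

\begin{lemma}[Random forests \cite{CS,Wilson,ALV}]\label{lem:forest}
In a weighted random spanning tree of $G_0$, the path from $v$ to $g$ ends with the edge $\{u,g\}$ with probability $Y_{uv}$. One can draw $r$ independent such trees, up to total variation distance $n^{-C}$, in time $\tO(m+rn)$.
\end{lemma}

The matrix $Y$ is symmetric and nonnegative, with $Y\one=\one$ and $Y\preceq I$. We need three more elementary facts.

\begin{lemma}\label{lem:max}
\begin{enumerate}[label=(\alph*)]
\item If $q\ge0$ is nonzero, then $Yq$ attains its maximum on the support of $q$.
\item Let $f=\min(y_v,\lambda)$ with $\lambda>0$. Then $Mf\ge0$. If $y_v(u)\ge\lambda$, then $(Mf)(u)\ge\sum_xw_{ux}(\lambda-y_v(x))_+$.
\item Let $N$ be SDDM and $Nz=e_v$. If $f=\phi\circ z$, where $\phi$ is nondecreasing and $1$-Lipschitz with $\phi(0)=0$, then $f^TNf\le f(v)$.
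\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a maximum $u$ of $f=Yq$ we have $q(u)=f(u)+(Lf)(u)>0$.
(b) If $y_v(u)\ge\lambda$, then $(Mf)(u)=\lambda+\sum_xw_{ux}(\lambda-y_v(x))_+$. Otherwise $f(u)=y_v(u)$ and $f\le y_v$, so $(Mf)(u)\ge(My_v)(u)\ge0$.
(c) Comparing the two sums edge by edge, ground edges included, gives $f^TNf\le f^TNz=f(v)$.
\end{proof}

\section{Computing the partial potentials}

In this section we prove Theorem~\ref{thm:sketch}. We start by locating the large entries of $Y$.

\begin{lemma}\label{lem:heavy}
In time $\tO(m+n/\theta)$ we can find sets $S_v\ni v$, and disjoint \emph{levels} $X_{v,s}\subseteq S_v$ indexed by the powers of two $1\le s\le3/\theta$, such that with high probability:
\begin{enumerate}[label=(\alph*)]
\item $S_v$ contains every $u$ with $y_v(u)>0.4\theta$. It has size $O(1/\theta)$, and each vertex lies in $O(1/\theta)$ of the sets $S_v$.
\item Every $u$ with $y_v(u)>\theta$ lies in a level of $v$. On $X_{v,s}$ we have $y_v=\Theta(1/s)$ and $y_v\ge0.8\theta$. Each $X_{v,s}$ has size $O(s)$, and for fixed $s$ each vertex lies in $O(s)$ of them.
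\end{enumerate}
\end{lemma}

\begin{proof}
Draw $O(\theta^{-1}\log n)$ trees by Lemma~\ref{lem:forest}. By the Chernoff bound, the empirical frequencies satisfy $|\hat y_v(u)-y_v(u)|\le0.1\max\{y_v(u),\theta\}$ for all $u,v$. Put
\[
 S_v=\{v\}\cup\{u:\hat y_v(u)\ge\theta/4\},\qquad
 X_{v,s}=\{u:\hat y_v(u)\ge0.9\theta,\ 1/s\le\hat y_v(u)<2/s\}.
\]
The claims about $y_v$ follow, and $y_v\ge0.15\theta$ on $S_v\setminus\{v\}$. The counting claims hold because $Y$ is doubly stochastic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}(i)]
Capture every edge inside $S_v$, so that the defect is zero. Each edge is incident to $O(1/\theta)$ of the sets $S_v$. Hence in time $\tO(m/\theta)$ we can form and solve all the systems $M[S_v]z_v=e_v$ and list the edges leaving each $S_v$. These lists give (S3) with $\Gamma=1$, since $\one^Tq_v=1-\one^Tz_v\le1$.
\end{proof}

For the rest of the section, $k^{1+\beta/2}=\theta^{-2}$, so $\sqrt k\le1/\theta\le k$. We first show how a dense piece of the graph can serve all sources at once.

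\begin{lemma}[Batched products]\label{lem:batch}
Let $1\le s\le s'$ and $0<\tau=O(1)$. Let $B$ be a matrix with $O(\tau s)$ rows and $O(\tau s')$ columns. Suppose we are given nonempty sets $R_v$ of rows and $R'_v$ of columns, and vectors $f_v$ on $R'_v$. Suppose each row lies in $O(s)$ sets $R_v$ and each column lies in $O(s')$ sets $R'_v$. Then all the products $B[R_v,R'_v]f_v$ can be computed in time $O(\tau s^{3/2-\beta}s'^{3/2})$. The same holds for products with the transposes $B[R_v,R'_v]^T$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
 \sum_v\sqrt{|R_v||R'_v|}\le\Bigl(\sum_v|R_v|\Bigr)^{1/2}\Bigl(\sum_v|R'_v|\Bigr)^{1/2}=O(\tau ss').
\]
Put $h=s^{1-2\beta}s'$. Call $v$ \emph{light} if $|R_v||R'_v|\le h$, and \emph{heavy} otherwise. Computing the light products directly costs $\sqrt h\cdot O(\tau ss')=O(\tau s^{3/2-\beta}s'^{3/2})$.

There are $O(\tau ss'/\sqrt h)=O(\tau s^{1/2+\beta}s'^{1/2})$ heavy indices. Pad their vectors with zeros and multiply them by all of $B$, as follows. Put $p=\lceil\tau s\rceil$, which is $\Theta(\tau s)$ because $B$ has a row. Cut $B$ into $O(s'/s)$ tiles of size $p\times p$, and group the vectors into batches of size $\lceil p^{1+\beta}\rceil$. Since $p^{1+\beta}=O(\tau s^{1/2+\beta}s'^{1/2})$, an incomplete batch costs only a constant factor. The total cost is
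\[
 O\Bigl(\frac{s'}s\cdot\frac{\tau s^{1/2+\beta}s'^{1/2}}{p^{1+\beta}}\cdot p^{3-\beta}\Bigr)=O(\tau s^{3/2-\beta}s'^{3/2}).
\]
The transposed products use the same tiles.
\end{proof}

We remove dense pieces in two stages. After the first stage, most of the remaining weight at any subset of $S_v$ leaves that subset.

\begin{lemma}[Clusters and layers]\label{lem:layers}
In time $\tO(m+n/\theta)$ we can partition $E$ into \emph{clusters} and $O(\log n)$ \emph{layers} $H_D$, indexed by powers of two $D$, such that with high probability:
\begin{enumerate}[label=(\alph*)]
\item Each cluster is a set of edges inside a vertex set $C$ of size $O(1/\theta)$, and $\sum|C|=O(n\log n)$.
\item $H_D$ has total weight at most $nD$, and $\deg_{H_D}\ge D/2$ on the set $V(H_D)$ of its non-isolated vertices.
\item For every $v$ and $C\subseteq S_v$, the edges of $H_D$ inside $C$ have weight at most $\vol_{H_D}(C)/8$.
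\end{enumerate}
\end{lemma}

\begin{proof}
We run one phase for each $D$, in decreasing order. At the start of phase $D$, the unassigned edges are oriented so that each vertex has outgoing weight at most $D$. Initially this holds with $D=n^{O(1)}$. Once $D$ is below the minimum weight, no edge is left.

In a phase we process the sources $v$ in turn. Each $u\in S_v$ makes $\ell=O(\log n)$ fresh independent draws. A draw returns each outgoing edge $e$ of $u$ with probability $w_e/D$, and otherwise nothing. We keep the draws that are still unassigned and lie inside $S_v$, and give each weight $D/\ell$. For $C\subseteq S_v$, let $w(C)$ be the unassigned weight inside $C$ and $\hat w(C)$ the sampled weight. The latter is a sum of $\ell|C|$ independent variables in $[0,D/\ell]$, and its mean is $w(C)$. Hoeffding's inequality and a union bound over at most $n^{|C|}$ sets of each size give
\[
 |\hat w(C)-w(C)|\le D|C|/200\qquad\text{for all }C\subseteq S_v .
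\]
Repeatedly delete from $S_v$ a vertex of sampled degree less than $D/32$, and let $C^*$ be the set that remains. If $C^*\ne\emptyset$, the unassigned edges inside it become a cluster; we find them by $|C^*|^2$ lookups. Since $\hat w(C^*)\ge D|C^*|/64$, the cluster has weight at least $D|C^*|/100$. So the sets $C^*$ of one phase have total size at most $100n$. This gives (a) and the running time.

Let $C\subseteq S_v$. Charging each sampled edge to its first deleted end gives $\hat w(C)-\hat w(C\cap C^*)\le D|C|/32$. Thus the weight left unassigned inside $C$ is at most
\begin{equation}\label{eq:sparse}
 D|C|/32+D|C|/100\le D|C|/16 .
\end{equation}

After the last source, repeatedly delete from the graph of unassigned edges a vertex of degree less than $D/2$. The edges that survive form $H_D$, which gives (b). Orient each other edge away from its first deleted end; this is the orientation for phase $D/2$. Finally, (c) follows from \eqref{eq:sparse} applied to $C\cap V(H_D)$.
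\end{proof}

Let $H$ be the union of the layers. For any choice of $E_v$, let $\kappa_v(u)$ be $1$ plus the weight of the uncaptured edges at $u$. Then
$f^TM_vf=\sum_{e\in E_v}w_e(b_e^Tf)^2+\sum_u\kappa_v(u)f(u)^2$.
Using $(a-a')^2\le2a^2+2a'^2$ on the uncaptured edges, we get
\begin{equation}\label{eq:compare}
 M\preceq2M_v,\qquad M_v\preceq M+\diag(\kappa_v)\preceq3M_v .
\end{equation}

\begin{lemma}\label{lem:volume}
For every $v$ and $s$, we have $\vol_H(X_{v,s})=O(s)$. For every choice of $E_v$, we have $\sum_uz_v(u)\deg_H(u)=O(\log n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layers}(c), the edges of $H$ leaving any $C\subseteq S_v$ have weight at least $\frac34\vol_H(C)$. Let $f\ge0$ be supported on $S_v$, and put $\Sigma=\sum_u\deg_H(u)f(u)^2$. Integrating over the level sets of $f^2$ and applying Cauchy--Schwarz, as in Cheeger's inequality, gives
\[
 \tfrac34\Sigma\le\sum_{\{u,x\}\in H}w_{ux}|f(u)^2-f(x)^2|\le\sqrt{2\Sigma\cdot f^TLf}.
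\]
Hence $\Sigma\le4f^TMf$.

For $\lambda\ge0.8\theta$, the function $f=\min(y_v,\lambda)-\min(y_v,\lambda/2)$ is supported on $S_v$, and $f^TMf\le\lambda/2$ by Lemma~\ref{lem:max}(c). So $\vol_H(\{y_v\ge\lambda\})\le8/\lambda$, which proves the first claim.

For any $\lambda>0$, the function $f=\min(z_v,\lambda)$ has $f^TMf\le2f^TM_vf\le2\lambda$. So $\vol_H(\{z_v\ge\lambda\})\le8/\lambda$. Now sum over dyadic $\lambda$ between $n^{-O(1)}$ and $1$, using $z_v=y_v-Yq_v\le1$. Smaller entries contribute at most $1$.
\end{proof}

The second stage treats each layer and each pair of levels separately.

\begin{lemma}[Blocks between levels]\label{lem:blocks}
Fix $D$ and levels $s\le s'$. In time $\tO(m+nk)$ we can implicitly choose, for every $v$, a set $E_v(D,s,s')$ of edges of $H_D$ between $X_{v,s}$ and $X_{v,s'}$, such that with high probability:
\begin{enumerate}[label=(\alph*)]
\item The other edges of $H_D$ between these two levels have weight $O(\theta^2ss'^2)$.
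\item Membership in $E_v(D,s,s')$ can be tested in time $\tO(1)$.
\item Given a vector $f_v$ on $S_v$ for every $v$, we can multiply all the $f_v$ by the adjacency matrices of their sets $E_v(D,s,s')$ in total time $\tO(nk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $ss'\le k$, take all the edges between the two levels, found by $O(ss')$ lookups per source. Now assume $ss'>k$, so that $s'>\sqrt k$. Put
\[
 U_v=X_{v,s}\cap V(H_D),\quad U'_v=X_{v,s'}\cap V(H_D),\quad \tau=\min\{1,1/D\},\quad t=\theta^2ss'^2 .
\]
Lemmas~\ref{lem:heavy}, \ref{lem:layers}(b) and \ref{lem:volume} give $|U_v|=O(\tau s)$ and $|U'_v|=O(\tau s')$.

Take a fresh copy of $H_D$ with each edge replaced by two opposite arcs, and process the sources in turn. For source $v$, test whether the remaining arcs from $U_v$ to $U'_v$ have weight at least $2t$ or at most $t$; either answer is allowed in between. Since $\vol_H(U_v)=O(s)$, it suffices to sample $\tO(1+s/t)$ arcs out of $U_v$ in proportion to weight. Here $s/t\le\theta^{-2}/k\le k$. If the answer is ``at least $2t$'', remove these arcs. They form a \emph{block}, which we store as a $U_v\times U'_v$ matrix.

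At the end, let $E_v(D,s,s')$ consist of the edges whose arc from $U_v$ to $U'_v$ lies in some block. (If $s=s'$, then every block is closed under reversal, so this is unambiguous.) Properties (a) and (b) are immediate.

Each block has weight more than $t$, so there are at most $2nD/t\le2n/(\tau t)$ blocks. For a block with rows $U$ and columns $U'$, put $R_v=U\cap U_v$ and $R'_v=U'\cap U'_v$ for all $v$. Extracting the block and listing these sets takes $\tO(\tau s'^2)$ time, by Lemma~\ref{lem:heavy}(b). Since $s>k/s'\ge k\theta/3$, the total over all blocks is
\[
 \tO(n\theta^{-2}/s)=\tO(n\theta^{-3}/k)=\tO(nk^{1/2+3\beta/4})\le\tO(nk).
\]
For (c), apply Lemma~\ref{lem:batch} to every block, and also to its transpose if $s<s'$. As $\beta\le1/2$ and $s\le s'$, the total cost is of order
\[
 \frac n{\tau t}\cdot\tau s^{3/2-\beta}s'^{3/2}
 =n\theta^{-2}s^{1/2-\beta}s'^{-1/2}
 \le n\theta^{-2}s'^{-\beta}\le n\theta^{-2}k^{-\beta/2}=nk .\qedhere
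\]
\end{proof}

Algorithm~\ref{alg:sketch} combines these steps.

\begin{algorithm}[ht]
\caption{Building a $\theta$-sketch}\label{alg:sketch}
\KwIn{$G$, $\theta$, and $k$ with $k^{1+\beta/2}=\theta^{-2}$}
Find the sets $S_v$ and the levels $X_{v,s}$ by Lemma~\ref{lem:heavy}\;
Split $E$ into clusters and layers by Lemma~\ref{lem:layers}\;
Apply Lemma~\ref{lem:blocks} to every layer and every pair of levels\;
Let $E_v$ consist of the cluster edges inside $S_v$ and all the sets $E_v(D,s,s')$\;
Solve the systems $M_vz_v=e_v$ simultaneously\;
\Return{the vectors $z_v$ and a sampler for the uncaptured edges}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}(ii)]
\textbf{Defect.} An uncaptured edge with $y_v>\theta$ at both ends lies in a layer and joins two levels $s\le s'$. It contributes $O(w_e/(ss'^2))$ to the defect. By Lemma~\ref{lem:blocks}(a), each of the $O(\log^3n)$ triples $(D,s,s')$ contributes $O(\theta^2)$. This proves (S2).

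\textbf{Products.} Given vectors $f_v$ on $S_v$, we can compute all the products $A_vf_v$ in time $\tO(nk)$. For the layers this is Lemma~\ref{lem:blocks}(c). For a cluster on $C$, list the sets $S_v\cap C$ in time $\tO(|C|/\theta)$. Then apply Lemma~\ref{lem:batch} with $s=s'=1/\theta$, $\tau=\theta|C|$ and $R_v=R'_v=S_v\cap C$. This costs $O(|C|\theta^{\beta-2})$, and $\theta^{\beta-2}\le\theta^{-2}k^{-\beta/2}=k$. Now sum over the clusters, using Lemma~\ref{lem:layers}(a).

\textbf{Solving.} One round of products, with $f_v=\one$, gives $\kappa_v$ on $S_v$. Let $\widetilde L$ be the sparsifier of Lemma~\ref{lem:solver}. By \eqref{eq:compare}, the SDDM matrix $(I+\widetilde L+\diag(\kappa_v))[S_v]$ is within a constant factor of $M_v[S_v]$. These matrices have $\tO(n/\theta)$ nonzero entries in total, by Lemma~\ref{lem:heavy}(a). Use them as preconditioners in Richardson iteration, run for all $v$ in lockstep. After $O(\log n)$ rounds of products we have every $z_v$.

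\textbf{Sampling.} An uncaptured pair $(u,x)$ with $u\in S_v$ either lies in $H$, or lies in a cluster and has $x\notin S_v$.

For the first kind, propose each pair $(u,x)$ in $H$ with probability $w_{ux}z_v(u)/\Gamma$, and discard it if it is captured. By Lemma~\ref{lem:volume}, these probabilities sum to at most $1/2$ for a suitable $\Gamma=O(\log n)$ with $\Gamma\ge2$.

The pairs of the second kind have total probability at most $\one^Tq_v/\Gamma\le1/2$, and for them we only need to report $x$. Run one more round of products with $f_v=z_v$, and consider a cluster on $C$. If $v$ is heavy in Lemma~\ref{lem:batch}, the product gives the total mass sent to each $x\in C\setminus S_v$ explicitly. If $v$ is light, take each $u\in S_v\cap C$. The row of $u$ in the cluster matrix, with the columns $S_v\cap C$ removed, is a union of at most $|S_v\cap C|+1$ intervals. Prefix sums of the row give the weight of each interval and let us sample from it by binary search. This gives $O(|S_v\cap C|^2)$ intervals, which is within the cost of the light product. A weighted list of these vertices and intervals, one list for each $v$, completes (S3).
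\end{proof}

\section{From partial potentials to the trace}

In this section we prove Theorem~\ref{thm:trace}. Fix a $\theta$-sketch and $k\ge1/\theta$. Let $Z$ and $Q=I-MZ$ be the matrices with columns $z_v$ and $q_v$. We can multiply a vector by $Q$ or $Q^T$ in time $O(m+n/\theta)$. Since $y_v=z_v+Yq_v$, we have $0\le z_v\le y_v$ and
\begin{equation}\label{eq:three}
 Y_{vv}=z_v(v)+y_v^Tq_v=z_v(v)+z_v^Tq_v+q_v^TYq_v .
\end{equation}
Also $\norm{q_v}_1=1-\one^Tz_v\le1$. The first term of \eqref{eq:three} is known, and we estimate the other two.

Give each uncaptured edge $\{u,x\}$ a \emph{class}: the least $\lambda\in\{\theta,2\theta,4\theta,\dots\}$ with $\min\{y_v(u),y_v(x)\}\le\lambda$. Let $q_{v,\lambda}$ be the product of $z_v$ with the adjacency matrix of class $\lambda$. Then $q_v=\sum_\lambda q_{v,\lambda}$ is a sum of $O(\log n)$ nonnegative vectors.

\begin{lemma}\label{lem:residual}
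For every $v$ and $\lambda$,
\[
 \norm{Yq_{v,\lambda}}_\infty\le4\lambda,\qquad \lambda^2\norm{q_{v,\lambda}}_1=\tO(\theta^2),\qquad q_v^TYq_v=\tO(\theta).
\]
Moreover, $Q^TYQ\preceq I$.
\end{lemma}

\begin{proof}
Write $q_{v,\lambda}=q'+q''$, where $q'$ is the part on $\{y_v\le2\lambda\}$. Since $Yq'\le Yq_v\le y_v$, Lemma~\ref{lem:max}(a) gives $Yq'\le2\lambda$. Now let $y_v(u)>2\lambda$. The other end $x$ of any edge of class $\lambda$ at $u$ satisfies $z_v(x)\le\lambda\le2\lambda-y_v(x)$. By Lemma~\ref{lem:max}(b), $q''\le M\min(y_v,2\lambda)$, so $Yq''\le2\lambda$. This proves the first bound.

The second bound is clear for $\lambda=\theta$. For $\lambda>\theta$, consider an edge of class $\lambda$ with $y_v(u)\ge y_v(x)$. It has $y_v(x)>\lambda/2\ge\theta$, and it adds at most $2w_{ux}y_v(u)$ to $\norm{q_{v,\lambda}}_1$. So $\lambda^2\norm{q_{v,\lambda}}_1$ is at most $8$ times the defect.

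Next,
$q_{v,\lambda}^TYq_{v,\lambda}\le4\lambda\norm{q_{v,\lambda}}_1\le4(\lambda^2\norm{q_{v,\lambda}}_1)^{1/2}=\tO(\theta)$,
and the triangle inequality gives the third bound. Finally, $0\le YQ=Y-Z\le Y$. Transposing gives $Q^TY\le Y$, so $0\le Q^TYQ\le YQ\le Y$. Thus $Q^TYQ$ is symmetric and nonnegative with row sums at most $1$.
\end{proof}

\textbf{Estimating the cross term.}

\begin{lemma}\label{lem:cross}
In time $\tO(k)$ we can compute an unbiased estimate of $z_v^Tq_v$ with variance $\tO(\theta^2/k)$.
\end{lemma}

\begin{proof}
Draw $(u,x)$ by (S3). Output $2\Gamma z_v(u)z_v(x)/(z_v(u)+z_v(x))$ if $x\in S_v$, and output $0$ otherwise or if nothing is drawn. Adding the two orientations of each edge, the mean is
\[
 2\sum_{\{u,x\}\in E\setminus E_v}w_{ux}z_v(u)z_v(x)=z_v^Tq_v .
\]
On an edge of class $\lambda$ the output is at most $2\Gamma\lambda$. So the second moment is at most $4\Gamma\sum_\lambda\lambda^2\norm{q_{v,\lambda}}_1=\tO(\theta^2)$. Average $k$ independent outputs.
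\end{proof}

\textbf{Estimating the residual energy.} An \emph{elimination chain} consists of sets $V=V_0\supset V_1\supset\dots\supset V_J=\emptyset$, with $J=O(\log n)$, and connected graphs $G_j$ on $V_j\cup\{g\}$, starting from $G_0$. We require that in $G_j$ each vertex of $F_j=V_j\setminus V_{j+1}$ sends at most half of its weighted degree into $F_j$.

Let $L_j$ be the grounded Laplacian of $G_j$, so $L_0=M$. Let $W_j$ be $L_j[F_j]^{-1}$ padded with zeros to $V_j\times V_j$. For $u\in V_j$ and $x\in V_{j+1}$, let $P_j(u,x)$ be the probability that the random walk in $G_j$ from $u$ is at $x$ when it is first in $V_{j+1}\cup\{g\}$. Define
\[
 \Pi_j=P_0P_1\cdots P_{j-1},\qquad \tY=\sum_{j<J}\Pi_jW_j\Pi_j^T ,
\]
with $\Pi_0=I$. All these matrices are nonnegative, and the rows of $\Pi_j$ indexed by $V_j$ form an identity matrix. Each of $W_j$, $P_j$ and $P_j^T$ can be applied with one solve in $L_j[F_j]$. We prove the following lemma in Section~\ref{sec:schur}.

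\begin{lemma}\label{lem:chain}
In time $\tO(m+nk)$ we can build an elimination chain, with $\tO(nk)$ edges in each $G_j$ for $j\ge1$, such that with probability at least $0.98$:
\begin{enumerate}[label=(\alph*)]
\item $L_j\succeq I/2$ for all $j<J$;
\item $(1-k^{-1/2})Y\preceq\tY\preceq(1+k^{-1/2})Y$;
\item $\norm{Q^T(Y-\tY)Q}_F=\tO(\theta\sqrt{n/k})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:collision}
Given a chain satisfying (a) and (b), in time $\tO(k)$ we can compute an unbiased estimate of $q_v^T\tY q_v$ with variance $\tO(\theta^2/k)$.
\end{lemma}

\begin{proof}
Put $q=q_v/\Gamma$. Since $\Gamma=\tO(1)$, it suffices to estimate $q^T\tY q$. A \emph{chain walk} starts at $x$ with probability $q(x)$, using (S3), and is empty with the remaining probability. It runs in phases $j=0,\dots,J-1$. In phase $j$ it takes random-walk steps in $G_j$ for as long as it is in $F_j$. Each step leaves $F_j$ with probability at least $1/2$. So a walk makes at most $2J$ steps on average, and its length has an exponential tail beyond $O(\log n)$. Longer walks add only $n^{-C}$ to the moments below.

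For a walk $\pi$ and $x\in F_j$, let $a_\pi(x)$ indicate that phase $j$ starts at $x$, and let $c_\pi(x)$ count the steps taken from $x$. Write $a(x)\le c(x)$ for their means, and put $d_x=L_j(x,x)\ge1/2$. At the start of phase $j$ the walk has distribution $\Pi_j^Tq$ on $V_j$. Hence, for $x\in F_j$,
\[
 a(x)=(\Pi_j^Tq)(x),\qquad c(x)/d_x=(W_j\Pi_j^Tq)(x).
\]
It follows that
\begin{equation}\label{eq:occupation}
 \sum_x\frac{a(x)c(x)}{d_x}=q^T\tY q,\qquad \frac{c(x)}{d_x}\le(\tY q)(x).
\end{equation}
The inequality holds because its left side is one of the nonnegative terms that make up its right side.

Draw independent walks $\pi_1,\dots,\pi_k$ and $\pi'_1,\dots,\pi'_k$. Output the average of
\[
 h(\pi,\pi')=\sum_x\frac{a_\pi(x)c_{\pi'}(x)}{d_x}
\]
over the $k^2$ pairs $(\pi_i,\pi'_{i'})$. This is a weighted inner product of two histograms, so it takes $\tO(k)$ time. It is unbiased by \eqref{eq:occupation}. Two terms of the average are independent unless they share a walk, so its variance is at most
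\[
 \frac1k\E\bigl[\E[h\mid\pi]^2\bigr]+\frac1k\E\bigl[\E[h\mid\pi']^2\bigr]+\frac1{k^2}\E[h^2].
\]
Apply Cauchy--Schwarz over the $O(\log n)$ steps of a walk, and use $a\le c$ and $d_x\ge1/2$. The variance is then
\begin{equation}\label{eq:variance}
 \tO\Bigl(\frac1k\sum_x\frac{c(x)^3}{d_x^2}+\frac{q^T\tY q}{k^2}\Bigr).
\end{equation}
The second term is $\tO(\theta/k^2)\le\tO(\theta^2/k)$, by (b) and Lemma~\ref{lem:residual}.

For the first term, write $c=\sum_\lambda c_\lambda$, where $c_\lambda$ comes from the starting measure $q_{v,\lambda}/\Gamma$. By (b), Lemma~\ref{lem:residual} and $1/k\le\theta\le\lambda$,
\[
 |e_x^T(\tY-Y)q_{v,\lambda}|\le k^{-1/2}\sqrt{Y_{xx}\cdot q_{v,\lambda}^TYq_{v,\lambda}}\le\sqrt{4\lambda/k}\le2\lambda .
\]
So $\tY q_{v,\lambda}\le6\lambda$, and \eqref{eq:occupation} applied to this starting measure gives $c_\lambda(x)/d_x\le6\lambda$. Also $\norm{c_\lambda}_1\le2J\norm{q_{v,\lambda}}_1$. Therefore
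\[
 \sum_x\frac{c(x)^3}{d_x^2}\le O(\log^2n)\sum_\lambda\sum_x\frac{c_\lambda(x)^3}{d_x^2}
 \le\tO(1)\sum_\lambda\lambda^2\norm{q_{v,\lambda}}_1=\tO(\theta^2).
\]
Substituting into \eqref{eq:variance} proves the lemma.
\end{proof}

\begin{algorithm}[ht]
\caption{Estimating $\Tr Y$}\label{alg:trace}
\KwIn{$G$, a $\theta$-sketch, and $k\ge1/\theta$}
Build an elimination chain by Lemma~\ref{lem:chain}\;
\For{$v\in V$}{
 $\alpha_v\leftarrow$ the estimate of $z_v^Tq_v$ from Lemma~\ref{lem:cross}\;
 $\alpha'_v\leftarrow$ the estimate of $q_v^T\tY q_v$ from Lemma~\ref{lem:collision}\;
}
Draw a standard Gaussian vector $\xi\in\mathbb R^V$\;
\Return{$\sum_v(z_v(v)+\alpha_v+\alpha'_v)+\xi^TQ^T(Y-\tY)Q\xi$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Run Algorithm~\ref{alg:trace}, and condition on a chain satisfying Lemma~\ref{lem:chain}. The last term is the Gaussian trace estimator \cite{Hut}. It has mean $\Tr(Q^T(Y-\tY)Q)$ and variance $2\norm{Q^T(Y-\tY)Q}_F^2=\tO(n\theta^2/k)$, and it needs $O(\log n)$ solves. By \eqref{eq:three}, the output has mean $\Tr Y$. Its terms are independent, so its variance is $\tO(n\theta^2/k)$. Chebyshev's inequality gives the error bound, and the time is $\tO(m+nk)$.
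\end{proof}

\section{Sparsification of Schur complements and tree counting}\label{sec:schur}

We first deduce Theorem~\ref{thm:main}, and then prove Lemma~\ref{lem:chain}. The following reduction removes the restriction on the weights. Its proof is in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:weights}
Let $G$ have arbitrary positive weights, and let $n^{-3}\le\eps\le1/2$. In time $\tO(m)$ we can compute a number $c$ and connected graphs $G'$ and $G''$, each with $\Theta(n)$ vertices, $O(m)$ edges and weights in $[1,n^{O(1)}]$, such that
\[
 |\log\Tree(G)-\log\Tree(G')+\log\Tree(G'')-c|\le\eps/4 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps<n^{-3}$, Gaussian elimination is fast enough. Otherwise, by Lemma~\ref{lem:weights}, it suffices to estimate $\log\Tree(G)$ within $\eps/8$, with probability $0.9$, when the weights lie in $[1,n^{O(1)}]$. The nonzero eigenvalues $\mu_2,\dots,\mu_n$ of $L$ then lie between $n^{-O(1)}$ and $n^{O(1)}$, and their product is $n\Tree(G)$.

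For $\mu>0$,
\[
 \log\mu=\int_{-\infty}^\infty\varphi_\mu(x)\,dx,\qquad
 \varphi_\mu(x)=\frac{e^x}{1+e^x}-\frac{e^x}{\mu+e^x}=\frac{(\mu-1)e^x}{(1+e^x)(\mu+e^x)} .
\]
In the strip $|\operatorname{Im}x|<\pi/2$ we have $\operatorname{Re}e^x>0$. So $\varphi_{\mu_i}$ is analytic there, and $|\varphi_{\mu_i}(x)|\le n^{O(1)}e^{-|\operatorname{Re}x|}$. By \cite[Theorem~5.1]{TW}, the trapezoidal rule with step $h$ has error at most $n^{O(1)}/(e^{\pi^2/h}-1)$ for such a function. Take $h=1/(C\log n)$ for a large constant $C$, and drop the nodes with $|x|>C\log n$. With $t_i=e^{ih}$, summing over the eigenvalues gives
\[
 \log(n\Tree(G))=h\sum_{|ih|\le C\log n}\Bigl(\frac{(n-1)t_i}{1+t_i}+1-\Tr(I+L/t_i)^{-1}\Bigr)\pm\frac\eps{16}.
\]
There are $O(\log^2n)$ nodes, of total weight $O(\log n)$. So it suffices to estimate each trace within $\eps/O(\log n)$, with high probability. Each trace is $\Tr Y$ for a rescaled copy of $G$. We apply Theorems~\ref{thm:sketch} and \ref{thm:trace} to it and take the median of $O(\log n)$ runs. What we need is $\theta\sqrt{n/k}\le\eta$, where $\eta=\eps/\log^{O(1)}n$.

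With Theorem~\ref{thm:sketch}(ii), $\theta^2n/k=n/k^{2+\beta/2}$. So $k=\lceil(n/\eta^2)^{2/(4+\beta)}\rceil$ suffices, and the time is $\tO(m+nk)$.

With Theorem~\ref{thm:sketch}(i), take $\theta=(\eta^2m/n^2)^{1/3}\le1$ and $k=\lceil2m/(n\theta)\rceil\ge1/\theta$. Then $\theta^2n/k\le\theta^3n^2/m=\eta^2$, and the time is $\tO(m/\theta)=\tO((mn/\eps)^{2/3})$.

We run the faster of the two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
\textbf{Choosing $F_j$.} As in \cite{KLPSS}, mark each vertex of $V_j$ with probability $1/4$. Let $F_j$ consist of the marked vertices that send at most half of their degree to marked vertices. Markov's inequality gives $\E|F_j|\ge|V_j|/8$. So after $O(\log n)$ attempts we have $|F_j|\ge|V_j|/16$ with high probability. The depth is then at most some $J^*=O(\log n)$. Put $\delta=1/(10J^*\sqrt k)$.

Let $K_j=P_j^TL_jP_j$ be the Schur complement of $L_j$ onto $V_{j+1}$. Block elimination gives $L_j^{-1}=W_j+P_jK_j^{-1}P_j^T$, and telescoping gives
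\begin{equation}\label{eq:telescope}
 Y-\tY=\sum_{j<J-1}\Pi_{j+1}\bigl(K_j^{-1}-L_{j+1}^{-1}\bigr)\Pi_{j+1}^T .
\end{equation}
We will sample $L_{j+1}$ so that $\Delta_j=K_j^{-1/2}L_{j+1}K_j^{-1/2}-I$ has norm at most $\delta$. By induction on $j$, this implies
\begin{equation}\label{eq:dominate}
 \Pi_{j+1}K_j^{-1}\Pi_{j+1}^T\preceq\Pi_jL_j^{-1}\Pi_j^T\preceq(1+2\delta)^jY\preceq2Y .
\end{equation}
Restricting to $V_j$ gives $L_j^{-1}\preceq2I$, which is (a). Each term of \eqref{eq:telescope} lies between $-4\delta Y$ and $4\delta Y$, which gives (b).

\textbf{Sampling $G_{j+1}$.} Drop the index $j$ from $K_j$ and $\Delta_j$, and define
\[
 \Psi=K^{-1/2}\Pi_{j+1}^TQ,\qquad \Phi=P_jK^{-1/2}\Psi .
\]
By \eqref{eq:dominate}, $\Phi^TL_j\Phi=\Psi^T\Psi\preceq2Q^TYQ$. So Lemma~\ref{lem:residual} gives $\norm\Psi^2\le2$ and $\norm\Psi_F^2=\tO(n\theta)$. For every edge $e$ of $G_j$, compute an upper bound $\rho_e$, tight up to a constant factor, on
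\[
 b_e^TL_j^{-1}b_e+\theta^{-1}\norm{\Phi^Tb_e}_2^2 .
\]
For the first term use Lemma~\ref{lem:solver}. For the second, apply $\Phi$ to $O(\log n)$ Gaussian vectors; each application takes $O(\log n)$ solves, since $K^{-1}=L_j^{-1}[V_{j+1}]$. The total is
\[
 \Lambda=\sum_ew_e\rho_e=O\bigl(n+\theta^{-1}\Tr(\Phi^TL_j\Phi)\bigr)=\tO(n).
\]

Consider the directed walks $p=(u_0,\dots,u_\ell)$ in $G_j$, with $\ell\ge1$, whose ends lie in $V_{j+1}\cup\{g\}$ and whose interior lies in $F_j$. Let $w_p$ be the product of the edge weights of $p$, divided by the product of the degrees of its interior vertices. Put $b_p=e_{u_0}-e_{u_\ell}$. Then $K=\frac12\sum_pw_pb_pb_p^T$ \cite[Section~5]{DPPR}. Let $\rho(p)$ be the sum of $\rho_e$ along $p$, with multiplicity.

Choose an edge with probability $w_e\rho_e/\Lambda$ and orient it at random. Extend both of its ends by random walks until they are in $V_{j+1}\cup\{g\}$. Summing over the positions of the chosen edge, this produces $p$ with probability $w_p\rho(p)/(2\Lambda)$. The length $\ell$ has a geometric tail, so $\E\ell^2=O(1)$. Draw $N=\Theta(\Lambda\delta^{-2}\log n)=\tO(nk)$ independent walks. For each one, add to $G_{j+1}$ an edge $\{u_0,u_\ell\}$ of weight $\Lambda/(N\rho(p))$. Then $\E L_{j+1}=K$.

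Effective resistance is a metric and is preserved by Schur complements, so $b_p^TK^{-1}b_p\le\rho(p)$. Hence $I+\Delta$ is a sum of independent positive semidefinite matrices of norm at most $\Lambda/N$, with mean $I$. The matrix Chernoff bound \cite{Tropp} gives $\norm\Delta\le\delta$ with high probability, as promised. The eigenvalues of $L_{j+1}$ and the new weights stay polynomially bounded, and the step takes $\tO(m+nk)$ time.

\textbf{The Frobenius error.} After multiplying by $Q^T$ and $Q$, term $j$ of \eqref{eq:telescope} becomes
\[
 \Psi^T\bigl(I-(I+\Delta)^{-1}\bigr)\Psi=\Psi^T\Delta\Psi-\Psi^T\Delta(I+\Delta)^{-1}\Delta\Psi .
\]
The last matrix has Frobenius norm at most $2\delta^2\norm\Psi\norm\Psi_F=\tO(\sqrt{n\theta}/k)$. This is $\tO(\theta\sqrt{n/k})$ because $k\ge1/\theta$.

The rows of $\Phi$ indexed by $V_{j+1}$ form $K^{-1/2}\Psi$. So $\Psi^T\Delta\Psi$ is the centered sum of $N$ independent matrices $\frac\Lambda{N\rho(p)}\Phi^Tb_pb_p^T\Phi$. By Cauchy--Schwarz along the walk, $\norm{\Phi^Tb_p}_2^2\le\ell\,\theta\rho(p)$. Therefore, conditionally on the earlier steps,
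\[
 \E\norm{\Psi^T\Delta\Psi}_F^2\le N\Bigl(\frac{\Lambda\theta}N\Bigr)^2\E\ell^2=\tO(n\theta^2/k).
\]
Apply Markov's inequality with failure probability $1/(100J^*)$ at each step, and sum over $j$. This proves (c).
\end{proof}

\section{Missing proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We use the standard device of contracting heavy edges and deleting light ones. For a disconnected graph, let $\Tree$ be the product over its components. Put $\rho=4mn/\eps$ and $E_i=\{e:\rho^i\le w_e<\rho^{i+1}\}$. Let $G_{\ge i}$ be the subgraph with edge set $E_{\ge i}=\bigcup_{j\ge i}E_j$, and define the minors
\[
 B_i=G_{\ge i}/E_{\ge i+1},\qquad B'_i=G_{\ge i}/E_{\ge i+2}.
\]
Fix $i$ with $E_i\ne\emptyset$. Multiply the weights in $E_i$ by $t\in(0,1]$, and let $f(t)$ be the resulting value of $\log\Tree(G_{\ge i})-\log\Tree(B'_i)$. As $t\to0$, both counts are dominated by the forests that use the fewest edges of $E_i$. They are asymptotic to $t^r\Tree(B_i)\Tree(G_{\ge i+1})$ and $t^r\Tree(B_i)\Tree(B_{i+1})$, where $r$ is the rank of $B_i$ and $B_i$ carries the original weights. Hence $f(0^+)=\log\Tree(G_{\ge i+1})-\log\Tree(B_{i+1})$.

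Next, $f'(t)=\sum_{e\in E_i}w_e(R_e-R'_e)$, where $R_e$ and $R'_e$ are the effective resistances in the two graphs. Contraction gives $R'_e\le R_e$. A unit electrical flow in $B'_i$ extends to $G_{\ge i}$ through a spanning forest of $E_{\ge i+2}$, with flow at most $1$ on each forest edge. So $R_e\le R'_e+n\rho^{-i-2}$, and $0\le f(1)-f(0^+)\le|E_i|n/\rho$. Summing over $i$ and telescoping,
\[
 \Bigl|\log\Tree(G)-\sum_{i:E_i\ne\emptyset}\bigl(\log\Tree(B'_i)-\log\Tree(B_{i+1})\bigr)\Bigr|\le\frac{mn}\rho=\frac\eps4 .
\]
Scale $B'_i$ and $B_{i+1}$ by $\rho^{-i}$, which changes their counts by known factors. Glue all components of the graphs $B'_i$ at one vertex to form $G'$, and those of the graphs $B_{i+1}$ to form $G''$. Each edge is used at most twice in each of them. The ranks of the $B_i$ sum to $n-1$, so each has at most $2n$ vertices. Add pendant edges of weight $1$ until each has at least $n$ vertices. Sorting and union-find carry this out in $\tO(m)$ time.
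\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangles}]
Fix a small $\eta>0$, and split the $N$ vertices into groups of size at most $d=\lfloor N^{1/2-\eta}\rfloor$. For each ordered triple of groups, form the tripartite graph on fresh copies of the three groups, with the inherited edges. Let $A$ be the adjacency matrix of the disjoint union. This graph has $n=O(N^{2+2\eta})$ vertices, maximum degree at most $2d$, and $m=O(N^{5/2+\eta})$ edges. Moreover, $\Tr A^3$ is $36$ times the number of triangles of the input.

For $0<x\le1/2$, the matrix $I-xA/(2d)$ is a grounded Laplacian. So, taking a median of several runs, the assumed algorithm gives
\[
 f(x)=\log\det\Bigl(I-\frac{xA}{2d}\Bigr)=-\sum_{j\ge1}\frac{\Tr A^j}{j(2d)^j}\,x^j
\]
within $O(1)$. The coefficients are at most $n$ in absolute value. Put $x_0=N^{-\eta}$ and $r=\lceil3/\eta\rceil$, and evaluate $f$ at $x_0,2x_0,\dots,rx_0$. At these points the terms of degree above $r$ contribute $O(1)$. Interpolation, together with $f(0)=0$, gives the cubic coefficient within $O(x_0^{-3})$. This gives the number of triangles within $O(d^3x_0^{-3})=O(N^{3/2})$. The time is $\tO(N^{5/2+\eta}+N^{(2+2\eta)\gamma})$, which is $N^{3-\Omega(1)}$ for small $\eta$.
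\end{proof}

\end{document}
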